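\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary}{Corollary}

\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\cb}{\bar\chi}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Middle convolution for automorphic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We construct Katz's middle convolution on the automorphic side of the Langlands
correspondence for $\mathbb{F}_q(t)$, in every rank and with arbitrary ramification.
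An explicit Radon transform takes each cuspidal newform on $\GL_n$, whose suitably twisted
conductor has degree $w>n$, to a cuspidal newform on $\GL_{w-n}$, and it acts on Hecke
eigenvalues by middle convolution. For a weighted projective line, the same transform
realizes the reflection at the central vertex in Kac's Theorem as an isomorphism between
spaces of functions on indecomposable parabolic bundles, compatibly with Hecke operators.
The proofs use Hall algebras, and need neither $\ell$-adic cohomology nor the Langlands
correspondence.
\end{abstract}

\subjclass[2020]{Primary 11F70, 14H60, 16G20.}

\keywords{Middle convolution, newform, Hecke operator, parabolic bundle,
Radon transform, Hall algebra.}

\maketitle

\section{Automorphic forms on the projective line}
Let $k$ be the field with $q$ elements, and $k_r$ its extension of degree $r$, with norm
$\Nm$ and trace $\Tr$ to $k$. Let $F=k(t)$ be the function field of $\PP^1$ and $\A$ its
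ring of adeles. Fix a nontrivial character $\chi:k^\times\to\C^\times$, and set $\chi(0)=0$.
Let $\eta$ be the character of $F_\infty^\times$ which extends $\chi$ and is trivial on $t$
and on $1+t^{-1}\OO_\infty$.

Let $\pi=\bigotimes_v\pi_v$ be an irreducible cuspidal automorphic representation of
$\GL_n(\A)$, not necessarily unitary. Put $\pi_v^\chi=\pi_v$ for $v\ne\infty$, and
$\pi_\infty^\chi=\pi_\infty\otimes(\eta\circ\det)$. The \emph{$\chi$-conductor} of $\pi$ is
the divisor $\nn$ whose multiplicity at $v$ is the conductor exponent of $\pi_v^\chi$.
For a point $x\in\PP^1(k_r)$ lying over $v$ we define
\[
t_r(\pi,x)=\sum_i z_{vi}^{\,r/\deg v},
\quad\text{where}\quad
L\bigl(s-\tfrac{n-1}{2},\pi_v^\chi\bigr)=\prod_i(1-z_{vi}\,q^{-s\deg v})^{-1}.
\]
For $x\neq\infty$ this does not depend on $\chi$.

Let $K_1(\nn)\subseteq\prod_v\GL_n(\OO_v)$ consist of the matrices with last row congruent
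to $(0,\dots,0,1)$ modulo $\nn$. By \cite{JPSS}, up to a scalar there is a unique nonzero
$\phi\in\pi$, the \emph{newform}, with
\begin{equation}
\label{e:level}
\phi(gh)=\eta(\det h_\infty)^{-1}\phi(g)\qquad(h\in K_1(\nn)),
\end{equation}
and there is none if $\nn$ is replaced by a smaller divisor.
An element $g\in\GL_n(\A)$ defines a vector bundle $E$ with completed stalks $g_v\OO_v^n$.
The last coordinate on $\OO_v^n$ gives an epimorphism $e:E\to\OO_\nn$, and the columns of
$g_\infty$ give a \emph{volume} $\omega$, meaning a basis of the top exterior power of the
fibre $E_\infty$. In this way the functions on $\GL_n(F)\backslash\GL_n(\A)$ satisfying
(\ref{e:level}) become the functions on isomorphism classes of triples $(E,e,\omega)$ with
$\phi(E,e,c\omega)=\chi(c)^{-1}\phi(E,e,\omega)$.

We express this in terms of matrices. A globally generated coherent sheaf $M$ gives a
Kronecker module $i_0,i_1:H^0(M(-\infty))\to H^0(M)$, the maps being multiplication by $1$
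and $t$. This is an exact equivalence onto the Kronecker modules with no preinjective
summand. If the module has dimension vector $(a,b)$, then $M$ has degree $a$ and rank $b-a$.

Let $W$ be any torsion sheaf. Put $V=H^0(W)$ and $w=\dim V$, and fix a basis of $V$.
Let $\Rep_W(a,b)$ be the set of all $X=(i,j_A,j)$, where $i=(i_0,i_1):k^a\oplus k^a\to k^b$
is a Kronecker module, and $j_A:k^a\to H^0(W(-\infty))$ and $j:k^b\to V$ form a homomorphism
from it to the module of $W$. Let $\HH_W^\chi(a,b)$ be the space of complex functions on this
set with
\[
f((g_A,g_B)X)=\chi(\det g_B/\det g_A)\,f(X)\qquad(g_A\in\GL_a(k),\ g_B\in\GL_b(k)),
\]
with the inner product $\sum_Xf(X)\overline{f'(X)}$.
If $X$ corresponds to a vector bundle $E$ of rank $n$ and a map $e:E\to W$, then $E_\infty$
is the cokernel of $i_0$. It has the volume $\omega=s_1\wedge\dots\wedge s_n$, where the
$s_\nu\in k^b$ are chosen so that the matrix $(s_1,\dots,s_n,i_0)$ has determinant~1.
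Thus for $W=\OO_\nn$ the newform gives functions $\phi_a\in\HH_W^\chi(a,a+n)$, defined to be
zero unless $X$ is a bundle with an epimorphism. Cusp forms have compact support modulo the
centre \cite{Harder}, so for large $a$ every bundle of degree $a$ in the support of $\phi$ is
globally generated, and no information is lost.

Suppose that $b+b'=2a+w$. Given $X\in\Rep_W(a,b)$ and $X'\in\Rep_W(a,b')$ with the same
$j_A$, consider the sequence
\[
0\to k^{2a}\xrightarrow{\ \iota=(i,\,i')\ }k^b\oplus k^{b'}\xrightarrow{\ p=(j,\,-j')\ }V\to0.
\]
If it is exact, let $\tau(X,X')=\det(\iota,\sigma)$, where $\sigma$ is any section of $p$.
In all other cases let $\tau(X,X')=0$. The \emph{Radon transform}
$R=R^\chi:\HH_W^\chi(a,b)\to\HH_W^{\cb}(a,b')$ is defined by
\[
(Rf)(X')=\sum_X\cb(\tau(X,X'))\,f(X).
\]
It preserves the degree, and changes the rank from $n$ to $w-n$.

\begin{theorem}
\label{t:main}
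Let $\pi$ be a cuspidal representation of $\GL_n(\A)$ with $\chi$-conductor $\nn$ and newform
$\phi$, and suppose that $m=\deg\nn-n$ is positive. There is a cuspidal representation $\pi'$
of $\GL_m(\A)$ with $\cb$-conductor $\nn$ whose newform $\phi'$ satisfies
$\phi'_a=c_aR\phi_a$ for all large $a$, with nonzero constants $c_a$.
For all $r\ge1$ and $y\in k_r$ one has
\begin{equation}
\label{e:mc}
t_r(\pi',y)=-t_r(\pi,\infty)-\sum_{x\in k_r}\chi(\Nm(y-x))\,t_r(\pi,x).
\end{equation}
\end{theorem}

\begin{corollary}
If $n,m>0$ and $n+m=\deg\nn$, the Radon transform gives a bijection between the cuspidal
representations of $\GL_n(\A)$ with $\chi$-conductor $\nn$ and those of $\GL_m(\A)$ with
$\cb$-conductor $\nn$.
\end{corollary}

By Lafforgue's theorem \cite{Lafforgue}, the $t_r(\pi,x)$ are Frobenius traces of an
$\ell$-adic sheaf, and the right hand side of (\ref{e:mc}) is the trace function of its middle
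convolution \cite[Chapter 2]{Katz}. The mere existence of $\pi'$ can therefore be deduced by
passing to the Galois side and back, but that argument gives no formula relating the two
automorphic forms. Theorem~\ref{t:main} supplies the formula, and constructs $\pi'$ without
Galois representations. A change of rank of a similar kind is known for Gaudin Hamiltonians in
characteristic zero \cite{MTV}.

Now take a weighted projective line whose marked points $p_1,\dots,p_l$ are $k$-rational.
Its star-shaped graph has a central vertex $*$ and arm vertices $ij$, as in \cite{CB}.
After dualizing, a \emph{parabolic bundle} is a vector bundle $E$ with chains of quotient
spaces $E_{p_i}\to W_{i1}\to W_{i2}\to\cdots$. Its dimension vector $\alpha$ has coordinates
$\alpha_*=\operatorname{rank}E$ and $\alpha_{ij}=\dim W_{ij}$.
Let $\boldsymbol\chi=(\chi_*,\chi_{ij})$ be characters of $k^\times$, and write
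$\boldsymbol\chi^\beta=\chi_*^{\beta_*}\prod\chi_{ij}^{\beta_{ij}}$.
We call $(\alpha,\boldsymbol\chi)$ \emph{generic} if $\boldsymbol\chi^\alpha=1$, but
$\boldsymbol\chi^\beta\ne1$ for $0<\beta<\alpha$.

Let $\cA_a(\alpha,\boldsymbol\chi)$ be the space of functions on isomorphism classes of
parabolic bundles of dimension vector $\alpha$ and degree $a$, equipped with volumes on
$E_\infty$ and the $W_{ij}$, such that scaling a volume by $c$ multiplies the function by
$\chi_*(c)^{-1}$ or $\chi_{ij}(c)^{-1}$ respectively. A bundle supports such a function exactly
when the resulting character of its automorphism group is trivial. In the generic case this
means that it is absolutely indecomposable, so the dimension of
$\cA_a(\alpha,\boldsymbol\chi)$ is the number of these bundles.

The reflection $s_*$ replaces $\alpha_*$ by $\sum_i\alpha_{i1}-\alpha_*$, and it replaces
$\chi_*$ by $\chi_*^{-1}$ and $\chi_{i1}$ by $\chi_{i1}\chi_*$.
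For $x\in\PP^1(k_r)$ there is a Hecke operator $H_r(x)$, defined in the next section, which
raises the degree by $r$. On a newform its eigenvalue is $t_r(\pi,x)$.

\begin{theorem}
\label{t:wpl}
Suppose that $(\alpha,\boldsymbol\chi)$ and $(s_*\alpha,s_*\boldsymbol\chi)$ are generic and of
positive rank. For large $a$, suitable multiples of the Radon transform give isomorphisms
$R_a:\cA_a(\alpha,\boldsymbol\chi)\to\cA_a(s_*\alpha,s_*\boldsymbol\chi)$ such that, for
$y\in k_r$,
\[
H_r(y)\,R_a=-R_{a+r}\Bigl(H_r(\infty)+\sum_{x\in k_r}\chi_*(\Nm(y-x))\,H_r(x)\Bigr).
\]
\end{theorem}

The main step in Crawley-Boevey's proof of Kac's Theorem for weighted projective lines
\cite{CB} is that reflections preserve the number of indecomposables. Crawley-Boevey and Shaw
\cite{CBS} identified the same reflection $s_*$ with middle convolution of local systems, in
their work on the Deligne--Simpson problem, since solved in \cite{CBH,Shu}.
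Theorem~\ref{t:wpl} shows that these are the automorphic and Galois forms of one operation.
For a real root the spaces are one-dimensional by \cite{CB}, which is the rigid situation
studied by Yun \cite{Yun}, and the theorem is the automorphic form of a step in Katz's
algorithm.

\section{Hall algebras}
Let $W_1\subseteq W$ be a subsheaf and $W_2=W/W_1$. For
$f_\nu\in\HH^\chi_{W_\nu}(a_\nu,b_\nu)$, we define
$f_2*f_1\in\HH_W^\chi(a_1+a_2,b_1+b_2)$ by
\[
(f_2*f_1)(X)=\sum f_2(X_2)f_1(X_1).
\]
The sum is over the submodules of dimension vector $(a_1,b_1)$ which map into $W_1$.
The submodule $X_1$ and the quotient $X_2$ are written in terms of bases of $k^a$ and $k^b$
which begin with bases of the submodule and have equal determinants. The choice does not
matter, and the product is associative.

If $X$ has a direct summand of dimension vector $(c,c\pm1)$ which maps to zero in $W$, then
scaling that summand shows that $f(X)=0$ for all $f\in\HH_W^\chi$, because $\chi\neq1$. This
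applies to every preinjective summand. We can therefore regard the elements of $\HH_W^\chi$ as
functions of globally generated sheaves $M$ with a map $e:M\to W$, together with bases.
If $W=0$, only torsion sheaves occur.

A torsion sheaf has a presentation $(i_0,i_1)=(1,Y)\oplus(Z,-1)$ with $Z$ nilpotent, which we
call \emph{normal}. Evaluation on normal presentations identifies both $\HH_0^\chi$ and
$\HH_0^{\cb}$ with the usual Hall algebra $\TT$ of torsion sheaves on $\PP^1$.

Recall from \cite[Chapter III]{Macdonald} that $\TT$ is a tensor product, over the places $v$,
of copies of the ring of symmetric functions. The characteristic function of the set of all
sheaves of length $c$ at $v$ is the complete symmetric function of degree $c$.
For a function $\xi$ on $\PP^1(k_r)$, define $P_r[\xi]\in\TT$ by
\[
P_r[\xi](T)=\prod_{\nu=1}^{\ell-1}(1-q^{\nu\deg v})\sum_{x\text{ over }v}\xi(x)
\]
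if $T$ has degree $r$, is supported at a single place $v$, and has $\ell$ indecomposable
summands, and by $P_r[\xi](T)=0$ otherwise. If $\delta_x$ is the characteristic function of a
point over $v$, then $P_r[\delta_x]$ is the power sum of degree $r/\deg v$ at $v$.
The $P_r[\xi]$ form the orthogonal complement, in degree $r$, of the products of elements of
smaller degree.

Define $\kappa:\TT=\HH_0^{\cb}\to\HH_0^\chi=\TT$ in degree $r$ by
\[
(\kappa u)(X)=\frac{(-1)^r}{q^{r(r-1)/2}\,|\GL_r(k)|}\sum_{X'}\chi(\tau(X,X'))\,u(X').
\]
Interchanging $X$ and $X'$ changes $\tau$ by a sign depending only on the dimensions, so in
each degree $\kappa$ is a multiple of $R^{\cb}$.

\begin{theorem}
\label{t:hall}
\textup{(i)} The map $R^\chi$ is a nonzero multiple of a bijective isometry, and
$R^{\cb}R^\chi$ is a scalar. If $b>2a+w$, then $\HH^\chi_W(a,b)=0$.

\textup{(ii)} One has $R(f_2*f_1)=c\,Rf_2*Rf_1$, where $c\ne0$ depends only on the spaces
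containing $f_1$ and $f_2$.

\textup{(iii)} The map $\kappa$ is an algebra automorphism. If $\xi$ is supported on $k_r$,
then $\kappa P_r[\xi]=-P_r[\xi']$, where
\[
\xi'(x)=\sum_{y\in k_r}\chi(\Nm(y-x))\,\xi(y)\quad(x\in k_r),
\qquad
\xi'(\infty)=\sum_{y\in k_r}\xi(y).
\]
\end{theorem}

Fourier transforms and reflection functors were combined to give symmetries of Hall algebras
of quivers by Sevenhant and Van den Bergh \cite{SV}, following Kac and Lusztig, and the proof of
(i) and (ii) adapts that idea. The interpretation of Hecke operators as multiplication by
torsion sheaves, which we use next, goes back to Kapranov \cite{Kapranov}.

For $u\in\TT$ and a function $f$ on triples $(E,e,\omega)$ with $e:E\to W$ onto, define
\[
(T_uf)(E,e,\omega)=\sum_{E'}u(E/E')\,f(E',e|_{E'},t^{-c}\omega).
\]
Here $E'$ runs over the subsheaves of full rank with $e(E')=W$, and $c$ is the length of
$E/E'$ at $\infty$. This is an action of $\TT$, and we set $H_r(x)=T_{P_r[\delta_x]}$.

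\begin{lemma}
\label{l:hecke}
Suppose that $f\in\HH_W^\chi(a,b)$ is supported on bundles with an epimorphism to $W$, and
extend it by zero to bundles which are not globally generated. Then $T_uf$ is the restriction
of $u*f$ to bundles.
\end{lemma}

\begin{proof}
A bundle on $\PP^1$ with a globally generated subsheaf of full rank is globally generated.
It remains to check that the volume of $E'$ is $\omega'=t^{-c}\omega$ when the presentation of
$E/E'$ is normal. This is immediate for a quotient $(1,Y)$, so by induction we may assume that
the quotient is $(0,-1)$, of degree one. The two new basis vectors can then be taken to be a
section $s\in H^0(E(-\infty))\subseteq H^0(E')$ and $-ts\in H^0(E)$. Write
$\omega'=s_1\wedge\dots\wedge s_{n-1}\wedge s$. Interchanging $s$ and $-ts$ in the resulting
basis of $H^0(E)$ gives $\omega=s_1\wedge\dots\wedge s_{n-1}\wedge ts=t\omega'$.
\end{proof}

A \emph{constant term} of $f\in\HH_W^\chi(a,b)$ is the sum of $f(X)$ over all block triangular
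$X$ with given diagonal blocks $X_\nu\in\Rep_{W_\nu}(a_\nu,b_\nu)$. As a function of $X_\nu$ it
belongs to $\HH^\chi_{W_\nu}$. We call $f$ \emph{new} if all its constant terms with $W_1\ne W$
and $(a_1,W_1)\neq(0,0)$ vanish. Equivalently, $f$ is orthogonal to all the corresponding
products $f_2*f_1$. By Theorem~\ref{t:hall}, $R$ takes new functions to new functions.

\begin{lemma}
\label{l:support}
A new function of positive rank is supported on bundles with an epimorphism to $W$.
\end{lemma}

\begin{proof}
Consider $e:M\to W$, where $M=T\oplus E$ with $T$ torsion and $E\neq0$ a bundle. Put
$W_1=e(T)$. Every map $E\to W_1$ lifts to $T$. If $W_1=W$, we can therefore choose $E$ with
$e(E)=0$, and then every function in $\HH_W^\chi$ vanishes at $(M,e)$.

Suppose that $W_1\ne W$ and $T\neq0$. By the same lifting property, all block triangular $X$
with diagonal blocks $T\to W_1$ and $E\to W_2$ are conjugate under unipotent changes of basis.
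Thus the constant term is a positive multiple of the value at $(M,e)$, which must be zero.
Finally, if $e$ is nonzero and not onto, use the blocks $M\to e(M)$ and $0\to W/e(M)$.
\end{proof}

Fix a rank $n$ with $0<n<w$, and suppose that there is a nonzero new function $f_0$ of rank $n$
and degree $a_0$.

\begin{lemma}
\label{l:transfer}
There are nonzero multiples $R_a$ of $R$ on $\HH_W^\chi(a,a+n)$, for $a\ge a_0$, with the
following property. Let $f$ and $f^+$ be new functions of rank $n$ and degrees $a$ and $a+r$,
and let $u\in\TT$ have degree $r$. Suppose that $f^+=T_{\kappa u}f$, and that $\kappa u*f$
vanishes at every $(M,e)$ for which $e$ is nonzero on the torsion of $M$. Then
$R_{a+r}f^+=T_uR_af$.
\end{lemma}

\begin{proof}
By Theorem~\ref{t:hall} there are nonzero constants with $R(\kappa u*h)=c(a,r)\,u*Rh$ for all
$h\in\HH_W^\chi(a,a+n)$. If $u\ne0$ then $u*Rf_0\neq0$. Indeed $Rf_0$ is supported on bundles,
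so for $T$ of degree $r$ with $e(T)=0$, the value at $T\oplus E$ is a nonzero multiple of
$u(T)\,Rf_0(E)$. Since $\TT$ is a domain and $\kappa$ is multiplicative, associativity gives
$c(a_0+s,r)\,c(a_0,s)=c(a_0,r+s)$. Thus $R_a=R/c(a_0,a-a_0)$ satisfies
\[
R_{a+r}(\kappa u*h)=u*R_ah.
\]

By Lemma~\ref{l:hecke} and the hypotheses, $f^+-\kappa u*f$ is supported on sheaves
$T\oplus E$ with $T\ne0$ and $e(T)=0$. Such a pair is the only extension of $(E,e)$ by $T$, and
$T$ is its only torsion subsheaf with torsion-free quotient. Hence this function is a linear
combination of products $h*u'$ with $u'\in\HH_0^\chi$ of positive degree. The transform of such
a product is a multiple of $Rh*Ru'$, which vanishes on bundles. Therefore $R_{a+r}f^+$ agrees
with $u*R_af$ on bundles. Now apply Lemmas~\ref{l:support} and~\ref{l:hecke} to the new
functions $R_{a+r}f^+$ and $R_af$.
\end{proof}

\section{Proof of Theorem \ref{t:hall}}
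Fix a nontrivial additive character $\psi$ of $k$. We write $\doteq$ for equality up to a
nonzero constant which is independent of the functions and variables involved. For square
matrices of a given size one has
\begin{equation}
\label{e:gauss}
\sum_H\cb(\det H)\,\psi(\tr HZ)=G\,\chi(\det Z),
\qquad G=\sum_H\cb(\det H)\,\psi(\tr H).
\end{equation}
For invertible $Z$ this is a change of variable, while a singular $Z$ satisfies $gZ=Z$ for
matrices $g$ of any nonzero determinant. Also $G\ne0$, since the Fourier transform is
injective.

\medskip
\noindent
(i) Since $\tau(X,X')=0$ unless $ji=j'i'$, the map $R$ commutes with multiplication by any
function of $ji$ and $j_A$. The condition that $(j_A,j)$ be a homomorphism depends only on
these, and it passes to submodules and quotients. So in proving (i) and (ii) we may drop this
condition, and treat $j_A$ as a parameter. Put $U=k^{2a}$, and for $s:V\to k^b$ and
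$\rho':k^{b'}\to U$ define
\[
\tilde f(i,s)=\sum_jf(i,j)\,\psi(\tr sj),
\qquad
\hat f'(\rho',j')=\sum_{i'}f'(i',j')\,\psi(\tr\rho'i').
\]
We have $\tilde f(gi,gs)=\chi(\det g)\tilde f(i,s)$, so $\tilde f$ is supported on epimorphisms
$U\oplus V\to k^b$. This proves the last assertion of (i). Similarly $\hat f'$ is supported on
monomorphisms $\beta'=(\rho',j'):k^{b'}\to U\oplus V$.

We claim that
\[
\cb(\tau(X,X'))\doteq\sum_{\lambda:k^b\oplus k^{b'}\to U}\chi(\det(\lambda,p))\,\psi(\tr\lambda\iota).
\]
Both sides vanish unless $p$ is onto. In that case the determinant depends only on the
restriction of $\lambda$ to $\Ker p$. Thus the sum vanishes unless $p\iota=0$, and then the claim
is (\ref{e:gauss}) for maps $U\to\Ker p$, with $\chi$ and $\cb$ interchanged.
Writing $\lambda=(\rho,-\rho')$ and $\beta=(\rho,j):k^b\to U\oplus V$, we obtain
\[
\widehat{Rf}(\beta')\doteq\sum_{i,\rho,j}f(i,j)\,\psi(\tr\rho i)\,\chi(\det(\beta,\beta')).
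\]
If $\beta'$ is injective, it has a cokernel $\gamma=(\gamma_U,\gamma_V):U\oplus V\to k^b$ with
$\det(\beta,\beta')=\det\gamma\beta$ for all $\beta$. By (\ref{e:gauss}) we have
$\chi(\det\gamma\beta)\doteq\sum_g\cb(\det g)\,\psi(\tr g\gamma\beta)$. The sum over $\rho$ now
forces $i=-g\gamma_U$, and we are left with
\begin{equation}
\label{e:reflect}
\widehat{Rf}(\beta')\doteq\tilde f(-\gamma_U,\gamma_V).
\end{equation}
Thus $R$ is composed of two Fourier transforms and the passage from an epimorphism to its
kernel. Each of these is a multiple of a bijective isometry. The adjoint of $R^\chi$ is a
multiple of $R^{\cb}$, so (i) follows.

\medskip
\noindent
(ii) Define products of the transformed functions in the same way as before, summing over
subspaces compatible with the reversed maps. Consider a function on matrices which is supported
on the block triangular ones and depends only on the diagonal blocks. Up to a power of $q$, its
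Fourier transform is the function of the same kind obtained by transforming the diagonal
blocks. Applying this to each term of a product, we see that both Fourier transforms respect
products up to a constant.

It remains to consider (\ref{e:reflect}). Fix the subspace $A_1\subseteq k^a$, and put
$L=A_1^2\oplus H^0(W_1)\subseteq U\oplus V$. By the support conditions, the only subspace of
$k^b$ which can contribute to the product is $\gamma(L)$, and the only subspace of $k^{b'}$ is
the inverse image of $L$ under $\beta'$. Their dimensions add up to $\dim L$, so one has the
required dimension exactly when the other does. They divide the exact sequence
$(\beta',\gamma)$ into an exact subsequence and quotient sequence, and the determinants multiply
up to a constant. This proves (ii).

\medskip
For (iii) we need the Fourier transform $\FF u(H)=\sum_Yu(Y)\psi(\tr YH)$ on $r\times r$
matrices, where $u(Y)$ means $u(1,Y)$. Put $\varepsilon=(-1)^{r-1}q^{r(r-1)/2}$, and for a
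function $\xi$ on $k_r$ put $\hat\xi(h)=\sum_y\xi(y)\psi(\Tr hy)$. The next lemma is a case of
the commutation of the Fourier transform with Deligne--Lusztig induction, see \cite{Letellier}.
We include a proof, as we need it in all characteristics.

\begin{lemma}
\label{l:fourier}
$\FF P_r[\xi]=\varepsilon P_r[\hat\xi]$.
\end{lemma}

\begin{proof}
Let $\theta$ be a nontrivial character of $k_r^\times$, extended by zero, with Gauss sum
$g(\theta)=\hat\theta(1)$. By Green \cite{Green}, $P_r[\theta]$ is a virtual character of
$\GL_r(k)$. By Kondo \cite{Kondo} and the Hasse--Davenport relation, the element
$\sum_Y\psi(\tr Y)\,Y$ of the group algebra acts as $\varepsilon g(\theta)$ on each of its
irreducible constituents. Hence for invertible $H$,
\[
\FF P_r[\theta](H)=\varepsilon g(\theta)P_r[\theta](H^{-1})=\varepsilon P_r[\hat\theta](H).
\]
As $|\varepsilon g(\theta)|^2=q^{r^2}$, Plancherel's formula shows that $\FF P_r[\theta]$
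vanishes on singular matrices. So the lemma holds whenever $\xi(0)=0$ and $\sum_y\xi(y)=0$.

The space of $\xi$ for which the lemma holds is stable under translation by $k$, and under
multiplication by $\psi\circ\Tr$. Since $\chi\ne1$ we have $q\ge3$, so by translation it
contains all differences $\delta_x-\delta_y$. Choosing $\psi(\Tr x)\neq\psi(\Tr y)$ and
multiplying by $\psi\circ\Tr$ gives an element with nonzero sum. Thus it contains every $\xi$.
\end{proof}

\noindent
(iii) If $u$ has degree $r$ and is supported on sheaves away from $\infty$, then
\[
(\kappa u)(i_0,i_1)=-\varepsilon^{-1}\sum_Y\chi(\det(i_0Y-i_1))\,u(Y).
\]
In particular $(\kappa u)(0,-1)=-\varepsilon^{-1}\sum_Yu(Y)$.
By (ii) we have $\kappa(u_2*u_1)=c\,\kappa u_2*\kappa u_1$, with $c$ depending only on the
degrees $r_1,r_2$. Take nonzero non-negative $u_1,u_2$ supported away from $\infty$, and
evaluate at $(0,-1)$. If $S$ is the number of $r_1$-dimensional subspaces of $k^{r_1+r_2}$, then
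\[
\sum_Y(u_2*u_1)(Y)=S\,q^{r_1r_2}\sum_{Y_2}u_2(Y_2)\sum_{Y_1}u_1(Y_1),
\]
whereas $(\kappa u_2*\kappa u_1)(0,-1)=S\,\kappa u_2(0,-1)\,\kappa u_1(0,-1)$. It follows that
$c=1$.

The character $\cb\circ\det$ is a constituent of $P_r[\cb\circ\Nm]$, so
$G=\varepsilon g(\cb\circ\Nm)$. Also, multiplication by $\cb\circ\det$ takes $P_r[\xi]$ to
$P_r[(\cb\circ\Nm)\xi]$. Using (\ref{e:gauss}), then Lemma~\ref{l:fourier} twice, and then
(\ref{e:gauss}) for the field $k_r$, we get
\begin{align*}
\sum_Y\chi(\det(Y-Z))\,P_r[\xi](Y)
&=\varepsilon G^{-1}\sum_H\psi(-\tr HZ)\,P_r[(\cb\circ\Nm)\hat\xi](H)\\
&=\varepsilon^2G^{-1}g(\cb\circ\Nm)\,P_r[\xi'](Z)
=\varepsilon P_r[\xi'](Z).
\end{align*}
This is the required formula on sheaves supported away from $\infty$. Since $\kappa$ is an
automorphism and a multiple of an isometry in each degree, it preserves the orthogonal
complement of the products. Thus $\kappa P_r[\xi]+P_r[\xi']$ is a multiple of
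$P_r[\delta_\infty]$. It is zero, because by Lemma~\ref{l:fourier},
\[
\kappa P_r[\xi](0,-1)=-\varepsilon^{-1}\FF P_r[\xi](0)
=-\prod_{\nu=1}^{r-1}(1-q^\nu)\sum_y\xi(y)=-P_r[\xi'](0,-1).
\]

\section{Proof of Theorem \ref{t:wpl}}
Let $\chi=\chi_*$, which is nontrivial by genericity. Fix the chains of spaces
$W_{i1}\to W_{i2}\to\cdots$ and their volumes. Let $W$ be the sum of the skyscraper sheaves
$W_{i1}$ at the points $p_i$, and let $Q$ be the group of automorphisms of $W$ preserving the
chains. The splitting types of indecomposable parabolic bundles of dimension vector $\alpha$ or
$s_*\alpha$ are bounded up to twist \cite[Lemma 1]{CB}, so in large degree they are all globally
generated. Then $\cA_a(\alpha,\boldsymbol\chi)$ consists of the
$f\in\HH_W^\chi(a,a+\alpha_*)$ which are supported on bundles with an epimorphism, and satisfy
\begin{equation}
\label{e:parab}
f(gX)=\prod\chi_{ij}(\det g|_{W_{ij}})\,f(X)\qquad(g\in Q).
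\end{equation}
Since $\tau(gX,gX')=\tau(X,X')/\det g$, the function $Rf$ satisfies the same condition for
$s_*\boldsymbol\chi$.

Any such $f$ is new. Indeed, in a nonzero constant term both diagonal blocks are sheaves. If
$W_1=0$, the first is a nonzero torsion sheaf, which is impossible. If $0\neq W_1\ne W$, choose
a complement to $W_1$ compatible with the chains. Scaling $W_1$ and the submodule by
$c\in k^\times$ permutes the block triangular $X$ with the given diagonal blocks, and multiplies
$f$ by $\boldsymbol\chi^\beta(c)$ for some $0<\beta<\alpha$. So the constant term is zero.

By Lemma~\ref{l:support}, $R$ therefore maps $\cA_a(\alpha,\boldsymbol\chi)$ into
$\cA_a(s_*\alpha,s_*\boldsymbol\chi)$. The same applies in the other direction, so it is an
isomorphism. If the spaces are zero for all large $a$, there is nothing more to prove.

The function $\kappa u*f$ also satisfies (\ref{e:parab}). If $T$ is the torsion of $M$ and
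$e(T)\neq0$, then $T\to e(T)$ is a direct summand of $M\to W$, compatibly with the chains.
Scaling it shows that $\kappa u*f$ vanishes at $(M,e)$. Thus Lemma~\ref{l:transfer} gives
$R_{a+r}T_{\kappa u}=T_uR_a$. The theorem follows on taking $u=P_r[\delta_y]$ and using
Theorem~\ref{t:hall}(iii).

\section{Proof of Theorem \ref{t:main}}
Let $W=\OO_\nn$. By uniqueness of the newform, $T_u\phi=\mu(u)\phi$ for a homomorphism
$\mu:\TT\to\C$. The generating series of its values on the complete symmetric functions at $v$
is a Godement--Jacquet integral for $\pi_v^\chi$. It is equal to
$L(s-\frac{n-1}2,\pi_v^\chi)$, by \cite[Lemma 6.10]{GJ} in the unramified case and
\cite[Theorem 1.2]{Humphries} in the ramified case. Hence
\begin{equation}
\label{e:eigen}
\mu(P_r[\xi])=\sum_{x\in\PP^1(k_r)}\xi(x)\,t_r(\pi,x).
\end{equation}

Let $W'$ be a proper subsheaf or a proper quotient of $W$, and let $h$ be a function on triples
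$(E,e,\omega)$, where $E$ is a bundle of rank $n$ and $e:E\to W'$ is any map. We say that $h$ is
\emph{derived from $\phi$} if its value is a finite linear combination of values of $\phi$ at
modifications of the triple, made at a fixed finite set of places, by a rule which depends only
on the completions there and is compatible with their isomorphisms.

\begin{lemma}
\label{l:lower}
A function derived from $\phi$ is zero.
\end{lemma}

\begin{proof}
We have $W'\cong\OO_{\nn'}$ with $\nn'<\nn$. Fix $e_0:\prod_v\OO_v^n\to W'$, and evaluate $h$
on the bundle and volume defined by $g\in\GL_n(\A)$, with the map $e_0g^{-1}$. As a function of
$g$ this is a finite linear combination of right translates of $\phi$, so it lies in $\pi$. It
transforms as in (\ref{e:level}) under the stabilizer of $e_0$, which contains a conjugate of
$K_1(\nn')$. Thus it is zero.
\end{proof}

Choose $a_0$ with $\phi_{a_0}\ne0$, so large that all bundles of degree at least $a_0$ in the
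support of $\phi$ are globally generated. From now on $a\ge a_0$.

\begin{lemma}
\label{l:new}
The function $\phi_a$ is new. For $u\in\TT$, the product $u*\phi_a$ vanishes at $(M,e)$ if $e$
is nonzero on the torsion of $M$.
\end{lemma}

\begin{proof}
In a nonzero constant term the diagonal blocks are sheaves $M_\nu\to W_\nu$, and $M_1$ is a
bundle, say of rank $n_1$. Up to a positive factor, the constant term is the sum of
$\phi(E,e,\omega)$ over equivalence classes of extensions $0\to M_1\to E\to M_2\to0$, with $E$
a bundle and $e$ a compatible epimorphism, each term being divided by the order of its
automorphism group. The volume $\omega$ is determined by the two blocks, using the rule in
Lemma~\ref{l:hecke} for the torsion of $M_2$.

If $n_1=0$, then $W_1\neq0$, and the sum is a function of $M_2\to W_2$ derived from $\phi$.
If $n_1=n$, it is a function of $M_1\to W_1$ derived from $\phi$. In both cases it vanishes by
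Lemma~\ref{l:lower}.

If $0<n_1<n$, let $N$ be the unipotent radical of the parabolic subgroup of type
$(n_1,n-n_1)$. The group $N(\A)$ acts on the set of extensions equipped with a splitting of the
generic fibre, by moving the stalks and transporting $e$. The equivalence classes of extensions
are the orbits of $N(F)$, and $\omega$ is preserved since $N$ has determinant~1. Each orbit of
$N(\A)$ therefore contributes a multiple of an integral
$\int_{N(F)\backslash N(\A)}\phi(\nu g)\,d\nu$. This is zero because $\pi$ is cuspidal.

For the last assertion write $M=T\oplus E$. As in Lemma~\ref{l:support}, the pair $(M,e)$ is
determined up to a unipotent change of basis by $e|_T$ and $E\to W/e(T)$. With $T$ and $e|_T$
fixed, $(u*\phi_a)(M,e)$ is thus a function of $E\to W/e(T)$ derived from $\phi$, so it is zero.
\end{proof}

Set $\phi'_a=R_a\phi_a$. By Lemmas~\ref{l:support} and~\ref{l:new} these are functions on
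triples $(E,e,\omega)$ of rank $m$, which we extend by zero to bundles which are not globally
generated. They are not all zero, and Lemma~\ref{l:transfer} gives
\begin{equation}
\label{e:neweigen}
T_u\phi'_a=\mu(\kappa u)\,\phi'_{a+r}
\end{equation}
for $u$ of degree $r$. Choose a finite place $v$ outside $\nn$, with residue field $k(v)$, and
take $u$ to be the characteristic function of $k(v)^m$. Then (\ref{e:neweigen}) says that
$\phi'(E(-v))=z\,\phi'(E)$ in large degree, for a constant $z$, necessarily nonzero. This
relation extends $\phi'$ uniquely to all degrees. The result is a function on
$\GL_m(F)\backslash\GL_m(\A)$ which satisfies (\ref{e:level}) for $\cb$, has compact support
modulo the centre, and has $T_u\phi'=\mu(\kappa u)\phi'$ for all $u\in\TT$.

A standard argument shows that such a function is cuspidal. Let $\phi'_N$ be its adelic
constant term along a maximal parabolic subgroup, let $\varpi$ be a uniformizer at $v$, and let
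$\zeta=\diag(\varpi,\dots,\varpi,1,\dots,1)$ be the corresponding central element of the Levi
subgroup. The Satake isomorphism shows that $\zeta$ and $\zeta^{-1}$ are integral over the
spherical Hecke algebra of $\GL_m(F_v)$. Hence the sequence $\phi'_N(\zeta^sg)$ satisfies a
linear recurrence whose first and last coefficients are nonzero. It vanishes when $s$ is
sufficiently far in one direction, since the bundles involved then have a subbundle of too
large a slope to be in the support. Thus it vanishes identically.

By the multiplicity one and strong multiplicity one theorems \cite{Shalika,JS}, $\phi'$ lies in
an irreducible cuspidal representation $\pi'$. Its $\cb$-conductor is at most $\nn$. Suppose
that it is smaller at some place $v$, with uniformizer $\varpi$. Reeder's theorem on oldforms
\cite[Theorem 1]{Reeder} then says that $\phi'$ is a sum of images of forms in $\pi'$ of level
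$\nn-v$, under the Hecke operators of $\GL_{m-1}(F_v)$ attached to
$\diag(\varpi^{-1}1_c,1_{m-1-c})$, for $0\le c<m$. Let $W_1\cong\OO_{\nn-v}$ be the subsheaf of
$W$ with quotient $k(v)$. Up to a central translation, the $c$th operator sums a form over all
$E(-v)\subseteq E_1\subseteq E$ of colength $m-c$ with $e(E_1)=W_1$. In large degree, on bundles
with an epimorphism, it therefore gives a product $f_2*f_1$, where $f_2$ is supported on the
epimorphisms $k(v)^{m-c}\to W/W_1$. Since $\phi'_a$ is new, and is supported on bundles with an
epimorphism, it follows that it is orthogonal to itself for all large $a$. This is a
contradiction.

Thus $\pi'$ has $\cb$-conductor $\nn$, and $\phi'$ is its newform. Applying (\ref{e:eigen}) to
$\pi'$ gives $t_r(\pi',y)=\mu(\kappa P_r[\delta_y])$, and (\ref{e:mc}) follows from
Theorem~\ref{t:hall}(iii) and (\ref{e:eigen}) for $\pi$. This proves Theorem~\ref{t:main}.

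For the corollary, the composite of the automorphisms $\kappa$ for $\chi$ and $\cb$ is a scalar
in each degree, so it acts in degree $r$ as $z^r$ for some constant $z\ne0$. By strong
multiplicity one, applying the theorem for $\chi$ and then for $\cb$ twists every $\pi$ by the
same unramified character. This also holds with the two characters interchanged, so
$\pi\mapsto\pi'$ is a bijection.

\end{document}
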